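\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Ramsey numbers of cliques versus graphs of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudakov proved that every graph $G$ with $m$ edges satisfies $r(K_s,G)\geq m^{1-\frac{2}{s+3}-o(1)}$, whereas a disjoint union of cliques can have $r(K_s,G)\leq m^{1-\frac1s+o(1)}$. For $s\geq 8$ we improve the exponent in the lower bound for every graph that is not close to bipartite. If a positive proportion of the edges must be deleted to make $G$ bipartite, then $r(K_s,G)\geq m^{1-\frac{3}{2s+1}-o(1)}$. If the largest cut of $G$ has $(\frac12+o(1))m$ edges, then $r(K_s,G)\geq m^{1-\frac1{s-1}-o(1)}$. We also show that $r(K_s,G)=O(m^{\frac{s-1}{2}}/\log^{s-2}m)$ for all $s\geq4$ and all $G$ with $m$ edges and no isolated vertices. This proves a conjecture of Erd\H{o}s up to a constant factor for $s=4$, and up to a factor $(\log m)^{o(1)}$ for larger $s$.
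\end{abstract}

\section{Introduction}

The {\em Ramsey number} $r(H,G)$ is the least $n$ for which no red-blue coloring of the edges of $K_n$ avoids both a red $H$ and a blue $G$. Erd\H{o}s and Harary asked how this number depends on the sizes, that is, the numbers of edges, of the two graphs. We consider the case in which $H$ is a clique $K_s$ and $G$ has $m$ edges.

Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} showed that the smallest possible value of $r(K_s,G)$ has order between $m^{\frac{s}{s+2}}$ and $m^{\frac{s-1}{s}}$. Sudakov \cite{Su} sharpened both estimates to
\begin{equation}\label{old}
\Omega\Big(\big(m/\log m\big)^{\frac{s+1}{s+3}}\Big)\leq \min_{e(G)=m} r(K_s,G)\leq O\Big(m^{\frac{s-1}{s}}/\log^{\frac{s-2}{s}}m\Big).
\end{equation}
The upper bound comes from a disjoint union of cliques. The lower bound comes from a random coloring, and is the counterpart of Spencer's estimate \cite{Sp} $r(K_s,K_t)\geq t^{\frac{s+1}{2}-o(1)}$. For cliques, random colorings have since been overtaken by geometric ones. Mattheus and Verstra\"ete \cite{MV} for $s=4$, and Brada\v{c} \cite{Br} for all $s$, proved that $r(K_s,K_t)=t^{s-1-o(1)}$. These theorems do not apply to a general graph $G$, which need not contain even a triangle.

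Say that a graph with $m$ edges is {\em $\eps$-far from $k$-colorable} if at least $\eps m$ edges have to be deleted to make it $k$-colorable. For $k=1$ this is no restriction. Our first result shows that the case $k=2$ already gives a larger exponent than (\ref{old}) when $s$ is large.

\begin{theo}\label{minimum}
For every $s\geq5$ there is a constant $c>0$ with the following property. If $k\geq2$, $\eps>0$, and $G$ is a graph with $m\geq2$ edges which is $\eps$-far from $k$-colorable, then
$$r(K_s,G)\geq c\,\big(\eps^3m\big)^{\frac{k(s-2)+2}{k(s-1)+3}}\big/\log^9m .$$
\end{theo}

The exponent exceeds $\frac{s+1}{s+3}$ exactly when $k(s-5)>s-3$. For $k=2$ it equals $1-\frac{3}{2s+1}$, an improvement for all $s\geq8$, and for $k\geq4$ we get an improvement for all $s\geq6$. As $k$ grows the exponent tends to $1-\frac1{s-1}$, which gives the following.

\begin{coro}\label{cut}
Let $s\geq5$ be fixed. If $G$ has $m$ edges and its largest cut has $(\frac12+o(1))m$ edges, then
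$$r(K_s,G)\geq m^{1-\frac1{s-1}-o(1)}.$$
\end{coro}

This covers every $d$-regular graph whose smallest eigenvalue is $-o(d)$, and in particular the unions of cliques used in (\ref{old}). Among graphs with such small cuts, the exponent of the minimum therefore lies between $1-\frac1{s-1}$ and $1-\frac1s$. The gap has order $s^{-2}$, compared with $s^{-1}$ in (\ref{old}). We do not improve the lower bound for graphs that are nearly bipartite, and so we do not determine the unrestricted minimum. The obstacle is described in the last section.

There is a companion question about the largest value of $r(K_s,G)$ when $G$ has $m$ edges and no isolated vertices. Sidorenko \cite{Si} and Goddard and Kleitman \cite{GK} proved that such graphs satisfy
\begin{equation}\label{sid}
r(K_3,G)\leq2m+1,
\end{equation}
with equality for trees. For $s\geq4$, Erd\H{o}s conjectured (see \cite{Su}) that the maximum is attained when $G$ is as close to complete as its size allows. Sudakov \cite{Su} proved that $r(K_s,G)=O(m^{\frac{s-1}2}/\log^{\frac{s-3}2}m)$. This is larger by a factor $\log^{\frac{s-1}2}m$ than the bound of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} for a clique of the same size. Our second result removes this factor, for all graphs.

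\begin{theo}\label{maximum}
There is an absolute constant $C$ such that for every $s\geq4$ and every graph $G$ with $m\geq2$ edges and no isolated vertices,
$$r(K_s,G)\leq C^{s-2}\,m^{\frac{s-1}{2}}/\log^{s-2}m .$$
\end{theo}

Chen \cite{Ch} recently proved that $r(K_4,K_t)=\Omega(t^3/\log^2t)$. Hence, among graphs without isolated vertices,
$$\max_{e(G)=m}r(K_4,G)=\Theta\big(m^{3/2}/\log^2m\big),$$
and the conjecture of Erd\H{o}s holds for $s=4$ up to a constant factor. For fixed $s\geq5$ it is known \cite{OA1,OA2} that $r(K_s,K_t)=t^{s-1}/(\log t)^{s-2+o(1)}$. So the power of the logarithm in Theorem \ref{maximum} is best possible for every $s\geq4$.

Section 2 contains the proofs, and Section 3 a few remarks on what is left open. Logarithms are natural unless a base is shown, $0\log0=0$, and constants have not been optimized.

\section{Proofs}

The coloring for Theorem \ref{minimum} is the flag construction of Brada\v{c} \cite{Br}. It is obtained by sampling vertices from an algebraic graph, an approach which goes back to Alon and R\"odl \cite{AR} and Mubayi and Verstra\"ete \cite{MuV}. Our contribution is the analysis of its blue subgraphs. Given a blue copy of $G$, a weighted version of the algorithm of Kleitman and Winston \cite{KW} attaches a measure to each vertex of $G$. We then color the vertices according to how concentrated their measures are, and show that few edges are monochromatic.

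Fix $s\geq5$ and $k\geq2$ and put
$$\alpha=\frac{k(s-2)+2}{k+1},$$
so that $8/3\leq\alpha\leq s-2$. Let $q$ be a prime which is large in terms of $s$. {\em Points} and {\em hyperplanes} are the subspaces of $\mathbb{F}_q^s$ of dimension $1$ and $s-1$, and there are $N=\frac{q^s-1}{q-1}$ of each. A {\em flag} is a pair $(a,b)$ consisting of a point $a$ and a hyperplane $b\supset a$. Every point lies in $\theta N=\frac{q^{s-1}-1}{q-1}$ hyperplanes, every hyperplane contains the same number of points, and so there are $\Phi=\theta N^2$ flags.

Let $E(a,b)=1_{a\subset b}-\theta$ and $Q=q^{s-2}$. Two distinct points lie in $\theta N-Q$ common hyperplanes, so $EE^T$ is $Q$ times the projection onto the vectors of sum zero. In particular, for the operator norm,
\begin{equation}\label{basic}
\|E\|=\sqrt Q,\qquad\mbox{and also}\qquad \theta N\geq Q,\qquad \frac1{2q}\leq\theta\leq\frac1q .
\end{equation}
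Set
$$\ell=\lceil\log_2N\rceil+1,\qquad Z=\frac{q^\alpha}{100},\qquad n=\Big\lfloor\frac{Z}{3000\,\ell^7}\Big\rfloor,\qquad g=\Big\lfloor\frac{\Phi}{9\ell}\Big\rfloor,\qquad \beta=\frac{5\ell^2}{g}.$$
Then $q^2\leq Z\leq Q/100$, $g\geq\Phi/(10\ell)$ and $n\Phi\beta\leq Z$.

Let $X$ be the set of triples $(i,a,b)$ with $1\leq i\leq n$ and $(a,b)$ a flag. Order $X$ linearly so that $i$ is non-decreasing. Define a graph $R$ on $X$ by joining $(i,a,b)$ to a later element $(i',a',b')$ if $a\subset b'$ and $a'\not\subset b$. As shown in \cite{Br}, $R$ is $K_s$-free. Indeed, suppose that $(a_1,b_1),\ldots,(a_s,b_s)$ are the flags of a clique, in order. Then $b_j$ contains $a_1,\ldots,a_j$ but not $a_{j+1}$. So $a_1,\ldots,a_s$ are linearly independent and all lie in $b_s$, which is impossible.

For measures $\sigma,\sigma'$ on $X$, let $R(\sigma,\sigma')$ be the sum of $\sigma(f)\sigma'(f')$ over all ordered pairs $(f,f')$ adjacent in $R$. We call the values $\sigma(f)$ the {\em atoms} of $\sigma$. A probability measure on $X$ is {\em $(x,y)$-spread} if under it each point has probability at most $x/N$ and each hyperplane has probability at most $y/N$. We need two facts about spread measures.

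\begin{lemma}\label{split}
Let $\sigma$ be a measure on $X$ with total mass between $1/2$ and $1$ and with atoms at most $1/g$. Then there are $x,y\geq1$ with $xy\leq Z$, and $(x,y)$-spread probability measures $\sigma^-,\sigma^+\leq5\ell^2\sigma$, such that the support of $\sigma^-$ precedes the support of $\sigma^+$.
\end{lemma}

\noindent{\bf Proof.}\, Label each point $a$ with the least $x_0\in\{1,2,4,\ldots\}$ such that the elements with point $a$ have total mass at most $x_0/N$. There are at most $\ell$ labels, and at most $2N/x_0$ points have label $x_0$. Label the hyperplanes in the same way. For some $x_0,y_0$, the set $S$ of elements whose point has label $x_0$ and whose hyperplane has label $y_0$ satisfies $\sigma(S)\geq1/(2\ell^2)$. Then $|S|\geq g/(2\ell^2)$, so at least $g/(2\ell^2n)\geq\Phi/(20\ell^3n)$ different flags occur in $S$.

Let $A$ and $A'$ be the sets of points and hyperplanes with these two labels. By (\ref{basic}), the number of flags in $A\times A'$ is at most
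$$\theta|A||A'|+\sqrt{Q|A||A'|}\leq\Phi\Big(\frac4{x_0y_0}+\frac2{\sqrt{Qx_0y_0}}\Big).$$
Since $Q\geq120\ell^3n$, the two estimates force $x_0y_0\leq120\ell^3n$.

Cut $S$ into an initial and a final segment, each of mass at least $1/(4\ell^2)-1/g\geq1/(5\ell^2)$. Let $\sigma^-$ and $\sigma^+$ be the normalized restrictions of $\sigma$ to these segments. They are $(x,y)$-spread with $x=5\ell^2x_0$ and $y=5\ell^2y_0$, and $xy\leq3000\ell^7n\leq Z$. \hfill$\Box$

\begin{lemma}\label{dense}
Let $\sigma,\sigma'$ be probability measures on $X$ with atoms at most $\beta$, such that the support of $\sigma$ precedes that of $\sigma'$. Suppose that $\sigma$ is $(x,y)$-spread and $\sigma'$ is $(x',y')$-spread, where $xy'\leq Q/100$ and $x'y\leq qQ/100$. Then $R(\sigma,\sigma')\geq1/(4q)$.
\end{lemma}

\noindent{\bf Proof.}\, Let $(a,b)$ and $(a',b')$ be the flags of independent samples from $\sigma$ and $\sigma'$. A probability vector with entries at most $z$ has Euclidean norm at most $\sqrt z$. Thus (\ref{basic}) gives
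$$\big|\E[E(a,b')]\big|\leq\frac{\sqrt{Qxy'}}{N}\leq\frac{\theta}{10},\qquad \big|\E[E(a',b)]\big|\leq\frac{\sqrt{Qx'y}}{N}\leq\frac{\theta\sqrt q}{10}\leq\frac1{10}.$$
The matrix with entry $E(a,b')E(a',b)$ in row $(a,b)$ and column $(a',b')$ is $E\otimes E^T$ with its columns permuted, so it has norm $Q$. Each flag has probability at most $n\beta\leq Z/\Phi$ under either measure, and $\Phi\geq Q^2/\theta$. Hence
$$\big|\E[E(a,b')E(a',b)]\big|\leq QZ/\Phi\leq\theta/100 .$$
It follows that
$$R(\sigma,\sigma')=\E\Big[\big(\theta+E(a,b')\big)\big(1-\theta-E(a',b)\big)\Big]\geq\frac9{10}\theta(1-\theta)-\frac\theta{10}-\frac{\theta}{100}\geq\frac\theta2\geq\frac1{4q}.$$
\hfill$\Box$

\vspace{0.3cm}
\noindent{\bf Proof of Theorem \ref{minimum}.}\, Let $\mu=\eps^3m$, and note that $\eps\leq1$. We may assume that $\mu$ is large in terms of $s$, since otherwise the bound is trivial for small $c$. Put
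$$\lambda=\lceil\log(2n|X|)\rceil,\qquad B=32\ell\lambda/\eps,\qquad K=6B^2 .$$
Both $\ell$ and $\lambda$ are $\Theta(\log q)$, so $nq\ell^5K=O(\eps^{-2}q^{\alpha+1}\log^2q)$, with constants depending only on $s$. Choose the prime $q$ within a factor $2$ of $(c'\mu/\log^2\mu)^{1/(\alpha+1)}$, where $c'=c'(s)>0$ is small. Then
\begin{equation}\label{choice}
101\,nq\ell^5K\leq\eps m/2\qquad\mbox{and}\qquad n\geq c\,\mu^{\alpha/(\alpha+1)}/\log^9m .
\end{equation}
As $\alpha/(\alpha+1)$ is the exponent in the theorem, it is enough to show that $r(K_s,G)>n$.

This is clear if $G$ has more than $n$ vertices. Otherwise number its vertices $1,2,\ldots$ in order of decreasing degree, and divide them into {\em layers} $V_j=\{u:2^j\leq u<2^{j+1}\}$, $j\geq0$. There are at most $\ell$ layers, $|V_j|\leq2^j$, and the vertices of $V_j$ have degree at most $2m/2^j$.

\medskip
{\em The algorithm.} Its input is a map $\phi:V(G)\to X$ which sends no edge of $G$ to an edge of $R$. It maintains for each vertex $u$ a set $C_u\subseteq X$ containing $\phi(u)$, starting with $C_u=X$. It runs in stages $j=0,1,\ldots$, one for each layer.

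Let $*$ be a new symbol. During stage $j$, an {\em assignment} is a family of probability measures $\sigma_u$ on $C_u\cup\{*\}$, one for each $u\in V_j$, such that
\begin{equation}\label{cap}
\sum_{u\in V_j}\sigma_u(f)\leq1/g\qquad\mbox{for all }f\in X .
\end{equation}
Its {\em value} is $\sum_{u\in V_j}\big(H(\sigma_u)-B\sigma_u(*)\big)$, where $H$ denotes entropy. By strict concavity there is a unique assignment $(\sigma_u)$ of largest value $\Psi$. Each entropy is at most $\lambda$, and we may always put all the mass on $*$, so $-2^jB\leq\Psi\leq2^j\lambda$.

A step of stage $j$ looks for a vertex $w$ of $G$ and an element $f\in C_w$ such that the current optimal assignment satisfies
\begin{equation}\label{useful}
\sum_{u\in N_G(w)\cap V_j}\sigma_u\big(N_R(f)\big)\geq K .
\end{equation}
If there is no such pair, the stage ends. Otherwise we take the first such pair $(w,f)$ in some fixed order. If $\phi(w)\neq f$, we delete $f$ from $C_w$. If $\phi(w)=f$, we {\em record} the pair and delete $N_R(f)$ from $C_u$ for every neighbor $u$ of $w$. Every step deletes something, so the algorithm terminates.

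No step increases $\Psi$, and we claim that a recording step decreases it by at least $K\log2$. Let $(\sigma_u')$ be the optimal assignment after the step and $\Psi'$ its value. The average of $(\sigma_u)$ and $(\sigma_u')$ is an assignment for the sets before the step. The function $h(z)=-z\log z$ is concave and satisfies $h(z/2)=\frac12h(z)+\frac z2\log2$, and $\sigma_u'$ vanishes on the elements deleted from $C_u$. By (\ref{useful}), the average therefore has value at least $\frac12(\Psi+\Psi'+K\log2)$. This is at most $\Psi$, which proves the claim.

Let $T_j$ be the set of pairs recorded by the end of stage $j$. As $\lambda\leq B$, we get
\begin{equation}\label{records}
|T_j|\leq\sum_{i\leq j}\frac{2^{i+1}B}{K\log2}\leq\frac{2^j}{B}.
\end{equation}
The run of the algorithm up to the end of stage $j$ can be reconstructed from $T_j$ without knowing $\phi$, because a pair examined during this time satisfies $\phi(w)=f$ exactly when it belongs to $T_j$. At the end of stage $j$, choose by a fixed rule a maximal set $W_j\subseteq V_j$, possibly empty, such that $S_j=\bigcup_{u\in W_j}C_u$ has at most $g|W_j|$ elements. Then $W_j$ and $S_j$ also depend only on $j$ and $T_j$.

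\medskip
{\em The edge coloring.} Let $Y=\{(i,a_i,b_i):1\leq i\leq n\}$, where the flags $(a_i,b_i)$ are uniform and independent. Any $r$ given elements of $X$ all lie in $Y$ with probability at most $\Phi^{-r}$. So a given set of size at most $gr$ contains $r$ elements of $Y$ with probability at most $\binom{gr}{r}\Phi^{-r}\leq(3\ell)^{-r}$. For each $j$ there are at most $(n|X|)^i$ possibilities for a set $T_j$ of size $i$. Hence the probability that some possible pair $(j,T_j)$ has $|Y\cap S_j|\geq|W_j|>\lambda|T_j|$ is at most
$$\ell\sum_{i\geq0}(n|X|)^i(3\ell)^{-\lambda i-1}\leq\frac13\sum_{i\geq0}2^{-i}<1 .$$
Fix $Y$ for which this does not happen. Color a pair of elements of $Y$ red if it is an edge of $R$, and blue otherwise. There is no red $K_s$.

Suppose that $\phi:V(G)\to Y$ is a blue copy of $G$, and run the algorithm on $\phi$. We will make $G$ $k$-colorable by deleting fewer than $\eps m$ edges, which is a contradiction. From now on $\sigma_u$, for $u\in V_j$, denotes the optimal measure at the end of stage $j$.

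\medskip
{\em Exceptional vertices.} Since $\phi$ maps $W_j$ injectively into $Y\cap S_j$, the choice of $Y$ and (\ref{records}) give $|W_j|\leq2^j\lambda/B$. By the maximality of $W_j$, at the end of stage $j$ any $r$ of the sets $C_u$ with $u\in V_j\setminus W_j$ cover at least $gr$ elements. By Hall's theorem these sets have pairwise disjoint subsets of size $g$. Take the uniform measures on these subsets, and put all the mass on $*$ for $u\in W_j$. This is an assignment of value at least $-B|W_j|\geq-2^j\lambda$. Consequently the optimal assignment satisfies
$$B\sum_{u\in V_j}\sigma_u(*)\leq2^{j+1}\lambda .$$
Call $u$ {\em exceptional} if $\sigma_u(*)>1/2$. There are at most $2^{j+2}\lambda/B$ exceptional vertices in $V_j$, so altogether they meet at most $8\ell\lambda m/B=\eps m/4$ edges. Delete these edges.

From here on we restrict each $\sigma_u$ to $X$. If $w\in V_i$ and $j\leq i$, then every $f$ in the support of $\sigma_w$ belonged to $C_w$ at the end of stage $j$, when (\ref{useful}) failed. Summing over $f$ with weights $\sigma_w(f)$, and then over $j$ and $w$, we obtain
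\begin{equation}\label{total}
\sum_{uw\in E(G)}R(\sigma_u,\sigma_w)\leq n\ell K .
\end{equation}

\medskip
{\em The vertex coloring.} Let $\kappa=(Z/q^2)^{1/k}\geq1$, and for $1\leq i\leq k$ let $x_i=q\kappa^i$ and $y_i=q\kappa^{k+1-i}$. By the definition of $\alpha$,
$$x_iy_i=Z\kappa\leq Q/100\qquad\mbox{and}\qquad x_k=y_1=Z/q .$$
For each non-exceptional vertex $u$, apply Lemma \ref{split} to $\sigma_u$ to get $x,y$ and $\sigma_u^-,\sigma_u^+$. These two measures have atoms at most $\beta$. Give $u$ the least color $i<k$ with $x\leq x_i$, and the color $k$ if there is no such $i$. Since $x,y\geq1$ and $xy\leq Z$, the measures $\sigma_u^{\pm}$ of a vertex of color $i$ are
$$(x_1,qy_1)\mbox{-spread if }i=1,\qquad(x_i,y_i)\mbox{-spread if }1<i<k,\qquad(qx_k,y_k)\mbox{-spread if }i=k .$$

The extra factor $q$ disappears when we average. Let $u_1,\ldots,u_q$ be distinct vertices of color $i$ in one layer, and let $\bar\sigma$ be the average of their measures $\sigma^-$, or of their measures $\sigma^+$. By (\ref{cap}), its atoms are at most $\beta/q$. Each point and each hyperplane occurs in $n\Phi/N$ elements of $X$, so $\bar\sigma$ is $(Z/q,Z/q)$-spread. It also inherits the bounds displayed above. Thus in all three cases $\bar\sigma$ is $(x_i,y_i)$-spread.

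Orient each monochromatic edge as $u\to w$ in such a way that the support of $\sigma_u^-$ precedes that of $\sigma_w^+$. This can be done by comparing the last elements in the supports of $\sigma_u^-$ and $\sigma_w^-$. A {\em star} is a set of $q$ monochromatic edges with a common center whose other ends lie in one layer, where the edges all point away from the center if the color is $1$, and all point towards it otherwise.

For a star of color $1$ with center $u$, apply Lemma \ref{dense} to $\sigma_u^-$ and the average of the measures $\sigma^+$ of the leaves. For a star of color $i>1$ with center $w$, apply it to the average of the measures $\sigma^-$ of the leaves and to $\sigma_w^+$. In both cases the hypotheses hold because $x_iy_i\leq Q/100$. As $\sigma_u^\pm\leq5\ell^2\sigma_u$ for every $u$, the edges of a star contribute at least
$$q\cdot\frac1{4q}\cdot\frac1{25\ell^4}=\frac1{100\ell^4}$$
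to the sum in (\ref{total}). So a maximal family of edge-disjoint stars has at most $100n\ell^5K$ members. It leaves uncovered at most $n\ell q$ monochromatic edges, namely fewer than $q$ for each choice of center and layer. By (\ref{choice}), the total number of monochromatic edges is at most $101nq\ell^5K\leq\eps m/2$. Once they are deleted the graph is $k$-colorable, and we have removed at most $3\eps m/4$ edges in all. \hfill$\Box$

\vspace{0.3cm}
\noindent{\bf Proof of Corollary \ref{cut}.}\, Suppose that every cut of $G$ has at most $(\frac12+\eta)m$ edges, where $\eta=o(1)$. We may assume that $1/\log m\leq\eta\leq1/8$. Let $k=\lfloor1/(4\eta)\rfloor$. A random balanced split of the color classes shows that every $k$-colorable graph has a cut containing at least a fraction $\frac12+\frac1{2k}$ of its edges. Since $(\frac12+2\eta)(1-\eta)\geq\frac12+\eta$, the graph $G$ is $\eta$-far from $k$-colorable. Now apply Theorem \ref{minimum}, noting that $k\to\infty$ and $\eta^3=m^{-o(1)}$. \hfill$\Box$

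\vspace{0.3cm}
We turn to Theorem \ref{maximum}. As in \cite{Su}, we embed the vertices of high degree first and the others greedily. To gain the logarithm, however, we have to treat too many vertices as having high degree to place them all in a blue clique. We embed them instead by a random process with reweighting, adapted from Johansson's method for coloring triangle-free graphs \cite{Jo} (see also \cite{MR}, and \cite{Ma} for a sequential version). We use Azuma's inequality: a supermartingale with $v$ steps, each of size at most $b$, increases by $a$ or more with probability at most $e^{-a^2/(2vb^2)}$.

The notation of the first proof is no longer in use. Below, $t$ is larger than a suitable absolute constant, and
$$p=10^{-6}\log t/t .$$

\begin{lemma}\label{embed}
Let $0<\rho\leq\log^3t/t$. Let $\Gamma$ be a triangle-free graph whose vertices are partitioned into an independent set $I$, possibly empty, and a set $U$ with $|U|\geq t^{6/5}$. Suppose that every vertex has at most $\rho|I|$ neighbors in $I$ and at most $\rho|U|$ neighbors in $U$. Let $F$ be a graph on $\{1,\ldots,v\}$, $v\leq2t\log^2t$, in which every vertex $j>|I|/2$ has at most $10^{-4}\rho^{-1}\log t$ neighbors smaller than $j$. Then the complement of $\Gamma$ contains $F$.
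\end{lemma}

\noindent{\bf Proof.}\, Call a vertex $j$ of $F$ {\em early} if $j\leq|I|/2$ and {\em late} otherwise. Let $L=t^{1/20}$. For each late $j$ and each $x\in U$ we keep a weight $z_j(x)\in\{0\}\cup[1,2L]$, initially $1$. A weight larger than $L$ is {\em frozen} and never changes again. Let $z_j^*(x)$ be $0$ if $z_j(x)$ is frozen, and $z_j(x)$ otherwise. For late vertices $i\neq j$ put
$$M_j=\frac1{|U|}\sum_xz_j(x),\qquad H_j=\frac1{|U|}\sum_xz_j(x)\log z_j(x),\qquad P_{ij}=\frac1{|U|^2}\sum_{x\sim y}z_i^*(x)z_j^*(y),$$
where the last sum is over ordered pairs of adjacent vertices of $U$. Initially $M_j=1$, $H_j=0$ and $P_{ij}\leq\rho$. We embed the vertices of $F$ in order, and stop if one of the inequalities
\begin{equation}\label{good}
|M_j-1|\leq\frac14,\qquad H_j\leq\frac18\log L,\qquad P_{ij}\leq2\rho
\end{equation}
fails.

At step $h$ we choose the image $\phi(h)$ according to a distribution $\pi$. If $h$ is early, $\pi$ is uniform on the unused vertices of $I$, so $\pi(x)\leq2/|I|$. If $h$ is late, $\pi$ is proportional to $z_h^*$ on the unused vertices of $U$. In this case the frozen weights contribute at most $H_h/\log L\leq1/8$ to $M_h$, and the other weights at used vertices contribute at most $vL/|U|\leq1/8$. Hence $\pi$ is well defined and $\pi(x)\leq2z_h^*(x)/|U|$.

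For $x\in U$ let $a(x)=\pi(N_\Gamma(x))$. Then $a(x)\leq2\rho$ if $h$ is early, and $a(x)\leq2L\rho\leq1/2$ in any case. Define
$$\xi(x)=\begin{cases}0&\mbox{if $x$ is adjacent to $\phi(h)$,}\\ 1/(1-a(x))&\mbox{otherwise,}\end{cases}$$
so that $\E[\xi(x)]=1$. Here and below, expectations are conditional on the previous steps. For every late neighbor $j>h$ of $h$, multiply each unfrozen weight $z_j(x)$ by $\xi(x)$.

If $z_j^*(x)>0$ when $j$ is embedded, then $x$ is not adjacent to the image of any smaller neighbor of $j$. As $I$ is independent, a completed run therefore gives a copy of $F$ in the complement of $\Gamma$. It remains to show that (\ref{good}) holds throughout with positive probability.

Consider one step and one late vertex $j$. At most $\rho|U|$ of the weights $z_j(x)$ are set to zero, each from a value at most $L$, and every other weight grows by at most $2a(x)L\leq4L^2\rho$. So the absolute changes add up to at most $5L^2\rho|U|$. Thus $M_j$ and $H_j$ change by at most $L^3\rho$. Moreover, $M_j$ is a martingale.

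Let $P_{ij}'$ be the value that $P_{ij}$ would take after the step if the newly frozen weights were still counted. The true new value is at most $P'_{ij}$, and
$$|P_{ij}'-P_{ij}|\leq2\cdot5L^2\rho\cdot2L\rho=20L^3\rho^2 .$$
Adjacent vertices $x,y$ have no common neighbor, so
$$\E[\xi(x)\xi(y)]=\frac{1-a(x)-a(y)}{(1-a(x))(1-a(y))}\leq1 .$$
Hence $\E[P_{ij}']\leq P_{ij}$, whether none, one or both of $z_i,z_j$ are updated.

Finally, $H_j$ changes only when $h$ is a smaller neighbor of $j$. Its expected increase is then
$$\frac1{|U|}\sum_xz_j^*(x)\log\frac1{1-a(x)}\leq\frac2{|U|}\sum_xz_j^*(x)a(x).$$
This is at most $4\rho M_j\leq5\rho$ if $h$ is early, and at most $4P_{hj}\leq8\rho$ if $h$ is late. So the expected increases of $H_j$ add up to at most $8\cdot10^{-4}\log t$, which is less than $\frac18\log L-\frac14$.

Apply Azuma's inequality to $\pm M_j$, to $H_j$ minus the sum of its expected increases, and to the running sum of $(P_{ij}'-P_{ij})/\rho$. These are supermartingales with steps $O(L^3\rho)$, and $vL^6\rho^2\leq t^{-0.7+o(1)}$. So the probability that a given one of them has increased by $1/4$ at a given time is at most $e^{-\sqrt t}$. There are $O(v^3)$ such events, so with positive probability none of them occurs, and then (\ref{good}) never fails. \hfill$\Box$

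\vspace{0.3cm}
We pass from triangle-free to $K_s$-free graphs by sampling, following \cite{AKS}.

\begin{lemma}\label{core}
Let $s\geq3$, and let $F$ be a graph with at most $t^2$ edges and $v\leq2t\log^2t$ vertices. If $\Gamma$ is a $K_s$-free graph on $n\geq tp^{-(s-2)}$ vertices, then the complement of $\Gamma$ contains $F$.
\end{lemma}

\noindent{\bf Proof.}\, Number the vertices of $F$ in order of decreasing degree. Vertex $j$ has degree at most $2t^2/j$, and hence has at most $2t$ smaller neighbors. We may assume that $\Gamma$ has no independent set of size $v$. We use induction on $s$.

Let $s=3$, and let $I$ be the neighborhood of a vertex of maximum degree $\Delta$. Then $I$ is independent and $1\leq\Delta<v$. Put $\rho=4\Delta/n$, which is at most $\log^3t/t$ since $n\geq t/p$. At most $\Delta^2$ edges leave $I$, so at most $n/4$ vertices have more than $\rho|I|$ neighbors in $I$. Let $U$ consist of all the other vertices outside $I$. Then $|U|\geq n/2$, and all degrees are at most $\Delta\leq\rho|U|$. A vertex $j>\Delta/2$ of $F$ has degree at most
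$$\frac{4t^2}{\Delta}=\frac{16t^2}{\rho n}\leq\frac{16tp}{\rho}\leq10^{-4}\rho^{-1}\log t .$$
So Lemma \ref{embed} applies to the subgraph induced by $I\cup U$.

Now let $s\geq4$. By induction we may assume that all degrees are less than $pn$. We may also assume that the ends of each edge have fewer than $2p^2n\log^2t$ common neighbors. For $s\geq5$ this follows by induction, and for $s=4$ it holds because the common neighborhood is independent and $p^2n\geq t$. Thus $\Gamma$ has at most $p^3n^3\log^2t$ triangles.

Keep each vertex independently with probability $t^{5/4}/n$. The expected number of surviving triangles is at most $t^{3/4+o(1)}$. By Chernoff's bound, the expected number of surviving vertices with more than $2pt^{5/4}$ surviving neighbors is $o(t^{5/4})$. Delete these vertices and one vertex from each triangle. For some outcome we are left with a triangle-free induced subgraph on a set $U$ of at least $t^{5/4}/2$ vertices, with maximum degree at most $4p|U|$. Lemma \ref{embed} applies with $I=\emptyset$ and $\rho=4p$, since $10^{-4}\rho^{-1}\log t=25t$. \hfill$\Box$

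\vspace{0.3cm}
\noindent{\bf Proof of Theorem \ref{maximum}.}\, The graph $G$ has at most $2m$ vertices. If $m$ is bounded, the result follows from $r(K_s,K_{2m})\leq(2m)^{s-1}$ by taking $C$ large. So let $t=\sqrt m$ be large. We show by induction on $s\geq4$ that every coloring of $K_n$ with $n\geq tp^{-(s-2)}$ and no red $K_s$ contains a blue $G$.

Let $\Delta$ be the maximum red degree. A red neighborhood contains no red $K_{s-1}$. So we may assume that $\Delta\leq2t^2$ if $s=4$, by (\ref{sid}), and that $\Delta<pn$ if $s\geq5$, by induction. In both cases
$$\Delta t/\log^2t\leq n/2 .$$
Let $F$ be the subgraph of $G$ induced by the vertices of degree greater than $t/\log^2t$. It has at most $2t\log^2t$ vertices, so Lemma \ref{core} gives a blue copy of $F$. Add the other vertices of $G$ one at a time. Each has at most $t/\log^2t$ neighbors, whose images have at most $n/2$ red neighbors in total. Fewer than $2t^2<n/2$ vertices are occupied, so a suitable image always exists. \hfill$\Box$

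\section{Concluding remarks}
\begin{itemize}
\item
One would like to know whether $r(K_s,G)\geq m^{1-\frac1s-o(1)}$ for all $s$ and all graphs $G$ of size $m$. We have neither proved nor disproved this. If $G$ is a disjoint union of copies of $K_{d,d}$, then $r(K_s,G)\leq r(K_s,K_{d,d})+2m/d$. Hence a lower bound $m^{\frac{\alpha}{\alpha+1}-o(1)}$ for all graphs would imply $r(K_s,K_{d,d})\geq d^{\alpha-o(1)}$. As a first step, is there a constant $\delta>0$ such that $r(K_s,K_{d,d})\geq d^{(1/2+\delta)s}$ whenever $s$ is large and $d$ is large in terms of $s$?

\item
The flag construction is not suited to this question. Fix a subspace $S$ of $\mathbb{F}_q^s$ of dimension $\lfloor s/2\rfloor$. Take the vertices in the first half of the order whose hyperplane contains $S$, and those in the second half whose point lies in $S$. All pairs between these two sets are blue, and both sets have expected size $\Omega(nq^{-\lceil s/2\rceil})$. This is why our argument needs $G$ to be far from bipartite.

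\item
By Theorem \ref{maximum}, the conjecture of Erd\H{o}s holds up to a constant factor for every $s\geq4$ for which $r(K_s,K_t)=\Theta(t^{s-1}/\log^{s-2}t)$. Our method does not address its exact form.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKS}
M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, {\em J. Combinatorial Theory Ser. A} 29 (1980), 354--360.

\bibitem{AR}
N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, {\em Combinatorica} 25 (2005), 125--141.

\bibitem{Br}
D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793, 2026.

\bibitem{Ch}
K. Chen, Improved bounds for off-diagonal Ramsey numbers, arXiv:2612.25670, 2026.

\bibitem{EFRS}
P. Erd\H{o}s, R. Faudree, C. Rousseau and R. Schelp, A Ramsey problem of Harary on graphs with prescribed size, {\em Discrete Math.} 67 (1987), 227--233.

\bibitem{GK}
W. Goddard and D. Kleitman, An upper bound for the Ramsey numbers $r(K_3,G)$, {\em Discrete Math.} 125 (1994), 177--182.

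\bibitem{Jo}
A. Johansson, Asymptotic choice number for triangle free graphs, DIMACS technical report, 1996.

\bibitem{KW}
D. Kleitman and K. Winston, On the number of graphs without 4-cycles, {\em Discrete Math.} 41 (1982), 167--172.

\bibitem{Ma}
A. Martinsson, Triangle-free $d$-degenerate graphs have small fractional chromatic number, preprint, 2025.

\bibitem{MV}
S. Mattheus and J. Verstra\"ete, The asymptotics of $r(4,t)$, {\em Annals of Math.} 199 (2024), 919--941.

\bibitem{MR}
M. Molloy and B. Reed, {\bf Graph Colouring and the Probabilistic Method}, Springer, Berlin, 2002.

\bibitem{MuV}
D. Mubayi and J. Verstra\"ete, A note on pseudorandom Ramsey graphs, {\em J. Eur. Math. Soc.} 26 (2024), 153--161.

\bibitem{OA1}
OpenAI, The sharp logarithmic exponent of $r(5,t)$, preprint, September 2026.

\bibitem{OA2}
OpenAI, Sharp logarithmic exponents for fixed off-diagonal Ramsey numbers, preprint, September 2026.

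\bibitem{Si}
A. Sidorenko, The Ramsey number of an $n$-edge graph versus triangle is at most $2n+1$, {\em J. Combinatorial Theory Ser. B} 58 (1993), 185--196.

\bibitem{Sp}
J. Spencer, Asymptotic lower bounds for Ramsey functions, {\em Discrete Math.} 20 (1977), 69--76.

\bibitem{Su}
B. Sudakov, Ramsey numbers and the size of graphs, {\em SIAM J. Discrete Math.} 21 (2007), 980--986.

\end{thebibliography}
\end{document}
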